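# The optimal cost of computing Dirichlet eigenvalues on rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of computing an eigenvalue of the Dirichlet Laplacian to accuracy $\epsilon$ when the domain is known only through point values of its characteristic function. For planar domains with an exterior corkscrew condition, such as the Koch snowflake or any other quasidisc, the optimal number of samples has order $\epsilon^{-1}$ for deterministic algorithms and $\epsilon^{-2/3}$ for randomised ones. These orders are already necessary for Lipschitz domains, so the fractal dimension of the boundary does not affect them. Up to logarithms, they also bound the number of arithmetic operations. In dimension $d\ge3$ roughness does matter. If the torsion function vanishes at the boundary with Hölder exponent $\alpha$, the optimal exponents are $p=1+(d-2)/\alpha$ and $2p/(p+2)$.

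## 1. Introduction

This paper concerns the computation of Dirichlet eigenvalues of a bounded open set $\mathcal O\subset\mathbb R^d$ whose boundary may be fractal. An algorithm learns about $\mathcal O$ only by asking whether chosen points belong to it. Rösler and Stepanenko [RS1] studied this problem in the framework of Solvability Complexity Indices. They constructed one sequence of algorithms that converges on a large class of rough planar domains, and showed that error control is impossible on that class. Their theorem gives no rate of convergence.

We ask how much work a guaranteed accuracy $\epsilon$ requires, and how this depends on the roughness of the boundary. Some quantitative hypothesis is needed, since point samples can miss thin parts of the complement. We assume that the complement contains, near each of its points and at each scale, a ball of proportional size. This allows boundaries of dimension arbitrarily close to $d$.

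One would expect the cost to grow with the dimension of the boundary. A rougher boundary takes more pixels to resolve, and the eigenvalues are more sensitive to its position. Our first result is that in the plane this expectation is false. The optimal cost is of order $\epsilon^{-1}$, or $\epsilon^{-2/3}$ with randomisation, exactly as for Lipschitz domains (Theorem 2.3). In higher dimensions the cost does depend on roughness, and we find the optimal exponents (Theorem 2.4). In all cases the arithmetic work exceeds the number of samples only by a logarithmic power (Theorem 2.5).

The basic idea is to resolve the boundary down to a level set of the torsion function $w$, rather than down to a fixed length. Discarding a region where $w\le t$ changes the resolvent by at most $t$. Hardy's inequality, applied to $\min(w,t)$, shows that in the plane only $O(1/t)$ dyadic squares are needed to describe what remains (Proposition 3.3). These squares can be found without knowing $w$ (Proposition 4.1). The effect of the discarded region can then be sampled without bias, with standard deviation $O(t)$ and bounded expected cost (Proposition 4.2).

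### Organisation of the paper

Section 2 states the results and compares them with earlier work. Section 3 proves the counting inequality. Section 4 approximates the resolvent, and Section 5 constructs the algorithms for eigenvalues. Section 6 proves the lower bounds.

### Notation and conventions

- Throughout, $d\ge2$, $Q_0=[0,1)^d$, and $\mathcal O\subset(0,1)^d$ is open. Its Dirichlet eigenvalues are $\lambda_1\le\lambda_2\le\cdots$, and $\delta(x)=\operatorname{dist}(x,\mathcal O^c)$.
- $R=R_{\mathcal O}$ is the Green operator $(-\Delta_{\mathcal O})^{-1}$, extended by zero. Thus $Rf(x)$ is the expected integral of $f$ along Brownian motion with generator $\Delta$, started at $x$ and stopped on leaving $\mathcal O$. The *torsion function* is $w=R1$.
- Kernels act on bounded Borel functions on $Q_0$ from the left and on complex measures from the right. The symbol $\|\cdot\|$ denotes the supremum norm, the total variation norm, or the corresponding operator norm.
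- Dyadic cubes are half-open subcubes of $Q_0$. The side of $Q$ is $\ell(Q)$, and $LQ$ is the concentric open cube of side $L\ell(Q)$.
- Unless stated otherwise, constants $c,C>0$ depend only on $d$ and on the parameters $\kappa,\alpha,k$ below. We write $a\asymp b$ if $ca\le b\le Ca$.

## 2. Preliminaries and overview of results

### 2.1. Domains and algorithms

**Definition 2.1.** Let $0<\kappa<1/4$. The class $\mathcal S(\kappa)$ consists of the open sets $\mathcal O\subset(0,1)^d$ which contain a ball of radius $\kappa$ and satisfy the *exterior corkscrew condition*:
$$B_r(x)\setminus\mathcal O\ \text{ contains a ball of radius }\kappa r\qquad(x\notin\mathcal O,\ r>0).$$
For $0<\alpha\le1$, the class $\mathcal S(\kappa,\alpha)$ consists of those $\mathcal O\in\mathcal S(\kappa)$ for which $w\le\kappa^{-1}\delta^\alpha$.

The second condition only records an exponent. By Lemma 3.1, each $\mathcal S(\kappa)$ is contained in some $\mathcal S(\kappa',\alpha)$. We put
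$$p=1+\frac{d-2}{\alpha},$$
so that $p=1$ in the plane, whatever the value of $\alpha$.

**Examples.** After rescaling, every bounded Lipschitz domain and every bounded quasidisc belongs to some $\mathcal S(\kappa)$. This includes the Koch snowflake and the interiors of the filled Julia sets of $z^2+c$ with $|c|<1/4$, which are considered in [RS1]. Outward cusps, narrow necks and infinitely many holes are also allowed.

A *sample* is a value of $\chi_{\mathcal O}$. A deterministic algorithm takes finitely many samples, each at a point depending on the previous answers, and returns a number. This corresponds to a general algorithm in the terminology of [RS1]. A randomised algorithm is a measurable family of deterministic ones, indexed by a random seed.

**Definition 2.2.** Fix $k\in\mathbb N$ and a class $\mathcal S$.

(a) $\operatorname{cost}^{\rm det}(\epsilon,\mathcal S)$ is the least $n$ for which a deterministic algorithm returns $\lambda_k(\mathcal O)$ to within $\epsilon$ from at most $n$ samples, for every $\mathcal O\in\mathcal S$.

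(b) $\operatorname{cost}^{\rm ran}(\epsilon,\mathcal S)$ is the corresponding infimum for randomised algorithms which, for every $\mathcal O\in\mathcal S$, succeed with probability at least $3/4$ and take at most $n$ samples in expectation.

### 2.2. The optimal number of samples

**Theorem 2.3.** *Let $d=2$. For every $k$ and $\kappa$, and all $0<\epsilon<1/2$,*
$$\operatorname{cost}^{\rm det}(\epsilon,\mathcal S(\kappa))\le C\epsilon^{-1},\qquad \operatorname{cost}^{\rm ran}(\epsilon,\mathcal S(\kappa))\le C\epsilon^{-2/3}.$$
*If $\kappa$ is small enough in terms of $k$, lower bounds of the same orders hold as $\epsilon\to0$. For $k=1$ they already hold on a subclass of uniformly Lipschitz Jordan domains.*

**Theorem 2.4.** *Let $d\ge3$, $k\in\mathbb N$ and $0<\alpha\le1$.*

(i) *For every $\kappa$ and all $0<\epsilon<1/2$,*
$$\operatorname{cost}^{\rm det}(\epsilon,\mathcal S(\kappa,\alpha))\le C\epsilon^{-p},\qquad \operatorname{cost}^{\rm ran}(\epsilon,\mathcal S(\kappa,\alpha))\le C\epsilon^{-2p/(p+2)}.$$

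(ii) *Neither exponent can be lowered. For every $\eta>0$ there are $\kappa,c>0$ such that, for all small $\epsilon$,*
$$\operatorname{cost}^{\rm det}(\epsilon,\mathcal S(\kappa,\alpha))\ge c\epsilon^{-p+\eta},\qquad \operatorname{cost}^{\rm ran}(\epsilon,\mathcal S(\kappa,\alpha))\ge c\epsilon^{-2p/(p+2)+\eta}.$$
*If $\alpha=1$, this also holds with $\eta=0$.*

Thus for $d\ge3$ no single power of $1/\epsilon$ bounds the deterministic cost on all the classes $\mathcal S(\kappa)$. The randomised exponent is always less than $2$.

### 2.3. Arithmetic algorithms

An *arithmetic algorithm* uses $+,-,\times,\div$ and comparisons of real numbers, together with samples and, if randomised, uniform random numbers from $[0,1]$. Each counts as one operation. The program may depend on $d,\kappa,\alpha,k$, and it takes $\epsilon$ as input.

**Theorem 2.5.** *In Theorems 2.3 and 2.4(i), the algorithms can be chosen arithmetic, with total number of operations at most the stated bound multiplied by $C\log^C(1/\epsilon)$.*

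The deterministic construction controls the whole spectrum at once.

**Theorem 2.6.** *Let $\mathcal O\in\mathcal S(\kappa,\alpha)$ and $0<t<1/2$. From at most $Ct^{-p}$ samples, an arithmetic algorithm finds an open set $U\subset\mathcal O$, the interior of a union of at most $Ct^{-p}$ dyadic cubes, such that*
$$\|R_{\mathcal O}-R_U\|_{L^2\to L^2}\le Ct.$$
*In particular, $0\le\lambda_j(\mathcal O)^{-1}-\lambda_j(U)^{-1}\le Ct$ for every $j$.*

In the plane, combine this with the algorithm for pixelated domains in [RS1, §5.2]. The spectral problem on $\mathcal S(\kappa)$ then lies in $\Delta_1^A$, the class of problems solvable with error control.

If distances can be estimated, the corkscrew condition is not needed in the plane.

**Corollary 2.7.** *Consider the open sets $\mathcal O\subset(0,1)^2$ which contain a disc of radius $\kappa$ and whose complementary components all have diameter at least $\kappa$. Replace samples by evaluations of $\delta$ correct to within a factor $\kappa^{-1}$. Then the planar upper bounds in Theorems 2.3, 2.5 and 2.6 remain valid.*

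After rescaling, this covers every bounded simply connected planar domain.

#### Comparison to known results

The algorithm of [RS1] samples a uniform lattice. It cannot distinguish certain squares whose sides differ by a fixed fraction of the lattice spacing, so it needs at least $c\epsilon^{-2}$ samples even for squares. Its convergence theory was extended to resonances in [RS2].

Davies [Da] proved that removing a collar of width $h$ from a simply connected planar domain changes the eigenvalues by $O(h^{1/2})$. For a boundary of box dimension $D$, this leads to about $\epsilon^{-2D}$ boundary squares. Methods adapted to the Koch snowflake appear in [Ba, GHM]. They use exact knowledge of the geometry, so our lower bounds do not apply to them.

Optimal deterministic and randomised rates are known for several problems with unknown coefficients or data on a fixed regular domain [HM, He, PW]. Correcting a deterministic approximation by Monte Carlo sampling is standard in that literature and goes back to Bakhvalov [Bk], as does the use of independent bumps for lower bounds. Here the unknown is the domain itself. We know of no earlier sharp bounds for rough domains.

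We also use the following ideas from elsewhere.

- Lemma 3.2 is a version of Ancona's strong barrier theorem [An].
- The walk in Section 4 is a variant of Muller's walk on spheres [Mu] and of the walk on rectangles [DL]. Binder and Braverman [BB] proved that the walk on spheres approaches the boundary geometrically when the complement is thick. Shardlow [Sh] applied a related walk to eigenvalues.
- Removing bias by random truncation follows Rhee and Glynn [RG].
- Extracting eigenvalues from contour moments is in the spirit of [SS].

#### Discussion

For $d\ge3$ and $\alpha<1$, the exponents are optimal among bounds valid for all $\kappa$. We do not determine the exact order for a fixed $\kappa$ in that case. The constants and logarithmic powers have not been optimised, and the algorithms have not been implemented.

## 3. A counting inequality

Let $\mathcal O\in\mathcal S(\kappa)$. The corkscrew condition enters the upper bounds only through the following two properties.

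**(H)** If $\xi\in\partial\mathcal O$ and $r>0$, then Brownian motion started in $\overline B_r(\xi)$ leaves $\mathcal O$ before leaving $B_{2r}(\xi)$ with probability at least $c$.

This holds because the motion hits the corkscrew ball with probability at least $c$.

**(T)** There is a *test* for dyadic cubes, using at most $C$ samples, such that $5Q\subset\mathcal O$ if $Q$ passes, and $\delta\le C\ell(Q)$ on $Q$ if $Q$ fails.

To perform it, sample a lattice of spacing $\kappa\ell(Q)/d$ in $7Q$, and let $Q$ pass if all these points lie in $\mathcal O$. A point of $5Q\setminus\mathcal O$ would give a ball of radius $\kappa\ell(Q)$ in $7Q\setminus\mathcal O$, and this ball contains a lattice point.

### 3.1. Boundary decay and Hardy's inequality

**Lemma 3.1.** *There is $\beta=\beta(d,\kappa)\in(0,1]$ such that the following hold for $x\in\mathcal O$ and $r>0$.*

(a) *Brownian motion from $x$ leaves $B_r(x)$ before leaving $\mathcal O$ with probability at most $C(\delta(x)/r)^\beta$.*

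(b) *If $0\le f\le1$ and $v=Rf$, then*
$$v(x)\le C(\delta(x)/r)^\beta\Big(\sup_{B_r(x)}v+r^2\Big).$$

*Proof.* We may assume that $\delta(x)<r/4$. Let $\xi$ be a boundary point nearest to $x$. Iterating (H) over dyadic radii between $\delta(x)$ and $r/2$ gives (a). The mean exit time from $B_{2\rho}(\xi)$ is at most $C\rho^2$, so (H) also gives
$$\sup_{\overline B_\rho(\xi)}v\le(1-c)\sup_{\overline B_{2\rho}(\xi)}v+C\rho^2 .$$
Iteration gives (b), for any $\beta\in(0,1]$ with $2^{-\beta}\ge1-c$. ∎

Taking $r=1$ shows that $w\le C\delta^\beta$. Hence $w$ is continuous on $\mathbb R^d$, and $\mathcal S(\kappa)\subset\mathcal S(\kappa',\beta)$ for some $\kappa'$.

**Lemma 3.2.** *Let $\gamma=\beta/2$ and $s=R(\delta^{\gamma-2})$. Then $s\asymp\delta^\gamma$ in $\mathcal O$, and*
$$\int_{\mathcal O}u^2\delta^{-2}\le C\int_{\mathcal O}|\nabla u|^2\qquad(u\in H^1_0(\mathcal O)).\tag{3.1}$$

*Proof.* Let $v_r=R1_{\{\delta<r\}}$. By the strong Markov property, the supremum of $v_r$ equals its supremum over $\{\delta\le r\}$. Lemma 3.1(b) with radius $\Lambda r$ therefore gives
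$$\|v_r\|\le C\Lambda^{-\beta}(\|v_r\|+\Lambda^2r^2).$$
A large fixed $\Lambda$ yields $\|v_r\|\le Cr^2$. A second application of the lemma gives $v_r\le Cr^2\min\{1,(\delta/r)^\beta\}$. Summing over dyadic $r\le1$,
$$s\le C\sum_r r^{\gamma-2}v_r\le C\sum_r r^\gamma\min\{1,(\delta/r)^\beta\}\le C\delta^\gamma .$$
The lower bound at $x$ follows by comparison with $B_{\delta(x)/2}(x)$.

Thus $-\Delta s\ge c\delta^{-2}s$. For $u\in C_c^\infty(\mathcal O)$ we have
$$\int|\nabla u|^2-\int\frac{-\Delta s}{s}u^2=\int s^2|\nabla(u/s)|^2\ge0,$$
and (3.1) follows by density. ∎

### 3.2. Cubes near a level set

From here to the end of Section 5, let $\mathcal O\in\mathcal S(\kappa,\alpha)$. Let $\mathcal T$ be the set of dyadic cubes which fail the test together with all their ancestors. It contains $Q_0$.

**Proposition 3.3.** *Fix $L\ge1$. For $0<t<1$, the number of cubes $Q\in\mathcal T$ with $\sup_{LQ}w>t$ is at most $C_Lt^{-p}$.*

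*Proof.* Constants in this proof may depend on $L$.

*Step 1 (An integral bound).* Testing $-\Delta w=1$ with $u=\min(w,t)$ gives $\int|\nabla u|^2=\int u\le t$. By (3.1),
$$\int_{\{w>t\}}\delta^{-2}\le C/t.$$
On $\{w>t\}$ we have $\delta\ge(\kappa t)^{1/\alpha}$. Hence
$$\int_{\{w>t\}}\delta^{-d}\le Ct^{-p}.\tag{3.2}$$

*Step 2 (The contribution of one cube).* There are at most $Ct^{-d/2}\le Ct^{-p}$ dyadic cubes with $\ell(Q)^2>t$. So let $Q\in\mathcal T$ have side $\ell\le\sqrt t$, and suppose that $w(x_0)>t$ for some $x_0\in LQ$.

The function $w(x)+|x-x_0|^2/(2d)$ is harmonic in $\mathcal O$. It has the sub-mean value property at points outside $\mathcal O$, since $w\ge0$ vanishes there. It is therefore subharmonic on $\mathbb R^d$. Consequently, for each $r\in(\ell/2,\ell)$, there is a point $y\in\partial B_r(x_0)$ with $w(y)>t/2$.

On $B_{\delta(y)}(y)$, the function $w$ is the sum of a non-negative harmonic function and the torsion function of this ball. Harnack's inequality gives $w>ct$ on $B_{\delta(y)/2}(y)$. Since $\delta(y)\le C\ell$, this smaller ball meets $\partial B_r(x_0)$ in a set of area at least $c\delta(y)^{d-1}$. Integrating over $r$, we obtain
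$$\int_{(L+2)Q\cap\{w>ct\}}\delta^{1-d}\ge c\,\ell(Q).\tag{3.3}$$

*Step 3 (Summation).* If $Q\in\mathcal T$ and $x\in(L+2)Q$, then $\ell(Q)\ge c\delta(x)$. For fixed $x$ there are boundedly many such cubes of each size, so the sum of their values $\ell(Q)^{-1}$ is at most $C/\delta(x)$. Divide (3.3) by $\ell(Q)$ and sum. The number of cubes is at most $C\int_{\{w>ct\}}\delta^{-d}$, and (3.2) applies. ∎

## 4. Approximation of the resolvent

### 4.1. A walk on cubes

A *Whitney cube* is a dyadic cube which passes the test and whose parent lies in $\mathcal T$. By (T), these cubes partition $\mathcal O$, and $\delta\asymp\ell(Q)$ on $\overline{3Q}$ for each of them. Let $\ell(x)$ be the side of the Whitney cube containing $x$, and put $\ell(x)=0$ for $x\notin\mathcal O$.

For $x$ in a Whitney cube $Q$, let $P(x,\cdot)$ be the harmonic measure of $3Q$ from $x$, and let $Gf(x)=R_{3Q}f(x)$. Both kernels vanish for $x\notin\mathcal O$. The Markov chain $(X_n)$ with kernel $P$ is Brownian motion observed at successive exit times, and $R=G+PR$.

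Since $s-Ps=G(\delta^{\gamma-2})\ge c\delta^\gamma$, Lemma 3.2 gives a constant $\theta<1$ with
$$Ps\le\theta s.\tag{4.1}$$
As $G1\le w\le s$, the series $R=\sum_{n\ge0}P^nG$ converges geometrically. Moreover $\sum_ns(X_n)$ has finite expectation, so $\delta(X_n)\to0$ almost surely.

A *tree* is a finite set $\mathcal F\subset\mathcal T$ which contains $Q_0$ and is closed under taking parents. The children of its cubes which are not themselves in $\mathcal F$ partition $Q_0$. We call such a child *resolved* if it is a Whitney cube, and *pending* if it lies in $\mathcal T$.

Let $\chi$ be the indicator of the union of the resolved cubes, and set
$$R_{\mathcal F}=\sum_{n\ge0}(\chi P)^n\chi G.\tag{4.2}$$
This operator is determined by the resolved cubes, so using it requires no further samples. It corresponds to stopping the chain on its first entry into a pending cube. Hence $R-R_{\mathcal F}$ is a non-negative kernel, and
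$$\|R-R_{\mathcal F}\|\le M(\mathcal F):=\sup\{w(x):x\text{ lies in a pending cube}\}.\tag{4.3}$$

### 4.2. Construction of the tree

If $x\in Q\in\mathcal T$ and $L\ge4$, then $\delta(x)\le C\ell(Q)$ and $B_{L\ell(Q)/8}(x)\subset\frac L2Q$. By Lemma 3.1, we can fix a large odd integer $L$ such that, for all such $x$ and $Q$,
$$w(x)\le\tfrac12\sup_{LQ}w+C\ell(Q)^2\tag{4.4}$$
and
$$\mathbb P_x\big(\text{Brownian motion leaves }\tfrac L2Q\text{ before leaving }\mathcal O\big)\le\tfrac14.\tag{4.5}$$

**Proposition 4.1.** *Let $0<t<1/2$. With at most $Ct^{-p}$ tests one can find a tree $\mathcal F$, of size at most $Ct^{-p}$ and depth at most $C\log(1/t)$, whose pending cubes satisfy*
$$\ell(Q)^2\le t,\qquad\sup_{LQ}w\le Ct.\tag{4.6}$$

*Proof.* Start with $\mathcal F_0=\{Q\in\mathcal T:\ell(Q)^2>t\}$. Given $\mathcal F_j$, proceed as follows.

1. Compute $v_j=R_{\mathcal F_j}1$ to within $t$ at the centre of each resolved cube. *Mark* the cube if the computed value exceeds $2t$.
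2. Keep the marks fixed. While there is a pending cube $Q$ such that $LQ$ meets a marked cube, add $Q$ to the tree and test its children. Call the result $\mathcal F_{j+1}$.

On a resolved cube, $v_j=G1+Pv_j$ is comparable to its value at the centre, by Harnack's inequality. Hence $w\ge v_j>ct$ on marked cubes, and $v_j\le Ct$ elsewhere.

Every cube added in any round therefore satisfies $\sup_{LQ}w>ct$. Proposition 3.3 shows that each round terminates, and that at most $Ct^{-p}$ cubes are added in all rounds together. The depth bound follows from $\sup_{LQ}w\le C\ell(Q)^\alpha$.

If $Q$ is pending for $\mathcal F_{j+1}$, then $LQ$ meets no marked cube. By (4.3),
$$\sup_{LQ}w\le Ct+M(\mathcal F_j).$$
By (4.4), $M(\mathcal F_{j+1})\le\frac12M(\mathcal F_j)+Ct$. Since $M(\mathcal F_0)\le1$, we obtain (4.6) after $\lceil\log_2(1/t)\rceil+1$ rounds. ∎

*Proof of Theorem 2.6.* Let $U$ be the interior of the union of the resolved cubes. By (4.6), $w\le Ct$ outside $U$. The strong Markov property gives $(R-R_U)1\le Ct$. The kernel of $R-R_U$ is non-negative and symmetric, so Schur's test gives the $L^2$ bound. The eigenvalue bound follows from the min-max principle. The arithmetic implementation of Proposition 4.1 is given in Section 5.3, Step 2. ∎

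### 4.3. Sampling the remainder

Fix the tree of Proposition 4.1, and write
$$R'=R_{\mathcal F},\qquad K=R-R',\qquad D=(1-\chi)(G+PR').$$
The identity $R'=\chi(G+PR')$ gives $K=D+PK$. Together with (4.1) and (4.3), this yields
$$K=\sum_{n\ge0}P^nD,\qquad 0\le K1\le\min(w,Ct).\tag{4.7}$$
The measure $D(x,\cdot)$ is known once the Whitney cube of $x$ is known.

**Proposition 4.2.** *For each $x\in Q_0$ one can generate, with at most $C$ tests in expectation, a random positive measure $Y_x$ such that*
$$\mathbb EY_x=K(x,\cdot),\qquad\mathbb E\|Y_x\|^2\le Ct^2.$$

*Proof.* *Step 1 (Depth below the tree).* Let $\ell^*(y)$ be the largest side of a pending cube $Q$ with $y\in\frac L2Q$, or $0$ if there is none. Define decreasing sets
$$\mathcal A_j=\{y\in Q_0:\ell(y)<2^{-j}\ell^*(y)\},\qquad j\ge0.$$
The set $\mathcal A_0$ contains every pending cube. Lemma 3.1(b) with radius $\ell^*(y)$, together with (4.6), gives
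$$w\le Ct\,2^{-\beta j}\quad\text{on }\mathcal A_j.\tag{4.8}$$

If $y$ lies in a resolved cube, then $\ell(y)$ is known. If it lies in a pending cube, test the descendants containing $y$ for up to $j$ generations. This either finds the Whitney cube of $y$ or shows that $y\in\mathcal A_j$.

*Step 2 (The cost of reaching depth $j$).* Start the chain at $x$, and let $\sigma_j\ge0$ be its first time in $\mathcal A_j$. If $x\notin\mathcal O$, then every $\sigma_j$ is zero and the estimator below vanishes, as it should.

Suppose that the chain starts at a point $y\in\mathcal O$ of a pending cube $Q$. By (4.1) and Markov's inequality,
$$\mathbb P_y\big(\ell(X_n)\ge2^{-j}\ell(Q)\big)\le C\theta^n2^{\gamma j}\le\tfrac14$$
for some $n\le C(j+1)$. By (4.5), $\ell^*(X_n)\ge\ell(Q)$ with probability at least $3/4$. Thus $X_n\in\mathcal A_j$ with probability at least $1/2$.

The chain returns to pending cubes infinitely often, because $\delta(X_n)\to0$. By the strong Markov property, $\sigma_j$ is finite, and the expected number of visits to pending cubes up to time $\sigma_j$ is at most $C(j+1)$. Running the chain until $\sigma_j$ therefore takes at most $C(j+1)^2$ tests in expectation.

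*Step 3 (The estimator).* Let $q=2^{-\beta/2}$. Choose an independent integer $J\ge1$ with $\mathbb P(J>j)=q^j$, run the chain until $\sigma_J$, and put
$$Y_x=\sum_{0\le j<J}q^{-j}\sum_{\sigma_j\le n<\sigma_{j+1}}D(X_n,\cdot).$$
The expected number of tests is at most $C\,\mathbb E(J+1)^2\le C$. For $x\in\mathcal O$ we have $\sigma_j\to\infty$, and $D(X_n,\cdot)=0$ for $n<\sigma_0$. So (4.7) gives $\mathbb EY_x=K(x,\cdot)$.

Let $Z_j=\sum_{n\ge\sigma_j}D1(X_n)$. Expand the square and use the Markov property, as in Kac's moment formula. By (4.7) and (4.8),
$$\mathbb EZ_j^2\le2\|K\|\,\mathbb EZ_j=2\|K\|\,\mathbb E\,K1(X_{\sigma_j})\le Ct^22^{-\beta j}.\tag{4.9}$$
Minkowski's inequality now gives
$$(\mathbb E\|Y_x\|^2)^{1/2}\le Ct\sum_jq^{-j/2}2^{-\beta j/2}\le Ct.\qquad∎$$

Given a complex measure $\mu$ and $N\in\mathbb N$, draw $x_1,\dots,x_N$ independently from $|\mu|/\|\mu\|$. Using independent walks, set
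$$\widehat K(\mu)=\frac{\|\mu\|}N\sum_{i=1}^N\frac{d\mu}{d|\mu|}(x_i)\,Y_{x_i},$$
with $\widehat K(0)=0$. This takes at most $CN$ tests in expectation. For bounded $f$,
$$\mathbb E\widehat K(\mu)=\mu K,\qquad\mathbb E\|\widehat K(\mu)\|^2\le Ct^2\|\mu\|^2,\qquad\operatorname{Var}\big(\widehat K(\mu)f\big)\le\frac{Ct^2}N\|\mu\|^2\|f\|^2.\tag{4.10}$$

## 5. Algorithms for the spectral problem

### 5.1. Reduction to a matrix problem

The bounds (4.10) concern linear functionals. We now express $\lambda_k$ through boundedly many linear functionals of resolvents, in a way that is stable at multiple eigenvalues. Let
$$\Sigma=\{0\}\cup\{\lambda_j^{-1}:j\ge1\}\subset[0,1].$$

**Lemma 5.1.** *If $\operatorname{dist}(z,\Sigma)\ge\eta>0$, then $z-R$ is invertible on bounded Borel functions, and $\|(z-R)^{-1}\|\le C_\eta$.*

*Proof.* The bound holds on $L^2$ by self-adjointness. The operator $R^d$ is bounded from $L^2$ to the supremum norm, since its kernel is dominated by the corresponding kernel for the unit cube. Now use
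$$(z-R)^{-1}=\sum_{j<d}z^{-j-1}R^j+z^{-d}R^d(z-R)^{-1}.\qquad∎$$

**Lemma 5.2.** *There are real polynomials $f_1,\dots,f_{n_0}$, independent of $\mathcal O$, with the following property. With at most $C$ tests one can find a circle $\Gamma$ with $\operatorname{dist}(\Gamma,\Sigma)\ge c$ such that any approximations to the matrices*
$$(A_\nu)_{ij}=\frac1{2\pi\mathrm i}\oint_\Gamma z^\nu\int_{Q_0}f_i\,(z-R)^{-1}f_j\,dx\,dz,\qquad\nu=0,1,$$
*with error $\eta$ yield $\lambda_k$ with error at most $C\eta$.*

*Proof.* Since $\mathcal O$ contains a ball of radius $\kappa$, we have $\lambda_k^{-1}\ge a_0$ for a constant $a_0>0$. Take the set $U$ of Theorem 2.6 for a small fixed $t_0$. By comparison with the unit cube, $R_U$ has boundedly many eigenvalues above $a_0/4$. So we can choose $a\in[a_0/2,a_0]$ at distance at least $2c$ from its spectrum, with $c$ independent of $t_0$. If $t_0$ is small, then $\operatorname{dist}(a,\Sigma)\ge c$.

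Let $\Gamma$ be the circle with diameter $[a,2]$, and let $\Pi$ be the spectral projection of $R$ onto $(a,2)$. Its range contains the first $k$ eigenfunctions. The unit vectors in this range are uniformly bounded in $H^1((0,1)^d)$, so they lie in a fixed compact subset of $L^2(Q_0)$.

Let $(f_i)$ be an orthonormal basis of the polynomials of a sufficiently large fixed degree, and let $F:\mathbb C^{n_0}\to L^2(Q_0)$ be the associated isometry. By compactness, $T=\Pi F$ satisfies $\frac12\Pi\le TT^*\le\Pi$. Also $A_0=T^*T$ and $A_1=T^*RT$.

Put $\psi(x)=\max(x,\frac12)^{-1/2}$. Then $T\psi(A_0)$ is a partial isometry onto the range of $\Pi$. Hence $\lambda_k^{-1}$ is the $k$-th largest eigenvalue of
$$\psi(A_0)A_1\psi(A_0).$$
Apply this formula to the Hermitian parts of the approximations, project the result onto $[a_0,1]$, and invert. The function $\psi$ is bounded and Lipschitz, so it is Lipschitz on Hermitian matrices in the Hilbert–Schmidt norm. The claim follows from the min-max principle. ∎

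### 5.2. Proof of the upper bounds in Theorems 2.3 and 2.4

Let $t$ be small, and construct the tree of Proposition 4.1. By Lemma 5.1, the integrands defining $A_\nu$ are analytic and bounded in a fixed neighbourhood of $\Gamma$. The trapezoidal rule with $m$ nodes therefore has error at most $Ce^{-cm}$, and its weights are $O(1/m)$. Take $m=\lceil C_*\log(1/t)\rceil$, with $C_*$ so large that errors of this form are $O(t^{1+p/2})$.

It remains to estimate $\mu(z-R)^{-1}f_j$ at each node $z$, where $\mu=f_i\,dx$. Since $\|K\|\le Ct$, Lemma 5.1 shows that $S_z=(z-R')^{-1}$ exists and $\|S_z\|\le C$. This operator is known without further samples. For each fixed $n_1$,
$$(z-R)^{-1}=\sum_{n=0}^{n_1}S_z(KS_z)^n+O(t^{n_1+1}).\tag{5.1}$$

*The deterministic algorithm.* Take $n_1=0$. The error is at most $Ct$ and the number of samples is at most $Ct^{-p}$. Choose $t=c\epsilon$.

*The randomised algorithm.* Take $n_1=\lceil p/2\rceil$ and $N=\lceil t^{-p}/m\rceil$. Independently for each node, and with fresh randomness at each stage, form
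$$\mu_0=\mu S_z,\qquad\mu_n=\widehat K(\mu_{n-1})S_z\quad(1\le n\le n_1),$$
and use the estimate $\sum_{n=0}^{n_1}\mu_nf_j$. By (4.10), $\mathbb E\mu_n=\mu S_z(KS_z)^n$ and $\mathbb E\|\mu_n\|^2\le C$. Moreover,
$$\mu_n-\mathbb E\mu_n=\sum_{l=1}^n\big(\widehat K(\mu_{l-1})-\mu_{l-1}K\big)S_z(KS_z)^{n-l}.$$
Applying (4.10) conditionally to each term shows that the estimate at one node has variance at most $Ct^2/N$.

After quadrature, the variance is at most $Ct^2/(mN)\le Ct^{2+p}$. By (5.1), the bias is at most $Ct^{1+p/2}$. Lemma 5.2 gives $\lambda_k$ with root mean square error at most $Ct^{1+p/2}$. The expected number of samples is at most $C(t^{-p}+mN)\le Ct^{-p}$. Choose $t=(c\epsilon)^{2/(p+2)}$ and apply Chebyshev's inequality.

This proves Theorem 2.4(i). For $d=2$ we have $p=1$ and $\mathcal S(\kappa)\subset\mathcal S(\kappa',\beta)$, which gives the upper bounds in Theorem 2.3. ∎

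### 5.3. Proof of Theorem 2.5

Keep $t$ and $m$ as above, increasing $C_*$ if necessary. A computation is *cheap* if it takes $m^{O(1)}$ operations. An approximation has *working precision* if its error is at most $Ce^{-cm^2}$.

The kernels $P$ and $G$ are obtained from one reference cube by translation and scaling. The kernel of $G$ is singular, so we first modify it.

**Lemma 5.3.** *On the reference cube $Q$ there is a kernel $\widetilde G(x,dy)$, with $x\in Q$ and $y\in3Q$, such that:*

(a) *$\|G(x,\cdot)-\widetilde G(x,\cdot)\|\le Cm^{-1}G1(x)$;*

(b) *$\widetilde Gf=Gf$ for polynomials $f$ of degree at most $m$ in each variable;*

(c) *$\widetilde G$ and $P$ can be cheaply approximated in operator norm, to working precision, by kernels with polynomial densities of degree $m^{O(1)}$. For $P$ there is one density on each face of $3Q$.*

*Proof.* Separation of variables expresses the Poisson kernel of $3Q$ as a sine series. For $x\in Q$ its terms decay exponentially in the frequency. Truncation and Taylor expansion give a polynomial approximation with error $2^{-b}$ in $b^{O(1)}$ operations, for any $b\ge2$.

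Let $\tau=m^{-2d-1}$ and $G_1=Ge^{\tau\Delta}$, using the Dirichlet heat semigroup of $3Q$. Then $\|G-G_1\|\le\tau$. The terms of the sine series of $G_1$ decay like $e^{-c\tau|n|^2}$, so $G_1$ can also be approximated as in (c).

Let $\pi$ be the $L^2(3Q)$ projection onto the polynomials in (b). The Legendre expansion gives $\|\pi\|\le(m+1)^{2d}$. Define
$$\widetilde G=G_1+(G-G_1)\pi.$$
Then $G-\widetilde G=(G-G_1)(1-\pi)$, which gives (a) and (b).

For (c), it remains to approximate $Gf$ for each Legendre basis polynomial $f$. Repeated integration in one variable cheaply gives a polynomial $u$ with $-\Delta u=f$, whose coefficients are at most $\exp(m^{O(1)})$. Then $Gf=u-Pu$, and we use the approximation of $P$ with $b=m^{O(1)}$. ∎

*Step 1 (Replacing $G$).* Transfer $\widetilde G$ to each Whitney cube by scaling. Define $\widetilde R,\widetilde R',\widetilde D,\widetilde K$ by the series of Section 4, with $\widetilde G$ in place of $G$. For large $m$, Lemma 5.3(a) gives
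$$\|\widetilde R-R\|\le C/m,\qquad\|\widetilde D(x,\cdot)\|\le2D1(x),\qquad\|\widetilde K\|\le Ct.$$
So $(z-\widetilde R)^{-1}$ is uniformly bounded on $\Gamma$, and (4.10) and (5.1) hold for the modified operators.

Let $z\in\Gamma$ and $u=(z-R)^{-1}f_j$. This function is uniformly bounded, and it solves
$$(-\Delta-z^{-1})u=-z^{-1}\Delta f_j\quad\text{in }\mathcal O.$$
For each Whitney cube $Q$, interior analytic estimates on $5Q$ extend $u$ to a bounded holomorphic function on a complex $c\ell(Q)$-neighbourhood of $3Q$. Hence, on $3Q$, it is within $Ce^{-cm}$ of a polynomial of degree $m$.

Lemma 5.3(a) and (b) now give $|(\widetilde G-G)u|\le Ce^{-cm}G1$, and so $\|(\widetilde R-R)u\|\le Ce^{-cm}$. By the resolvent identity,
$$\|(z-\widetilde R)^{-1}f_j-(z-R)^{-1}f_j\|\le Ce^{-cm}.$$
We may therefore run Section 5.2 with the modified operators.

*Step 2 (Applying the known operators).* A *piece* is a measure with a polynomial density of degree $m^{O(1)}$ on $3Q$, or on one of its faces, where $Q$ is a Whitney cube of depth $m^{O(1)}$. Every measure below is stored as a sum of pieces and a multiple of $f_i\,dx$.

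Use the polynomial kernels of Lemma 5.3(c). Applying $\chi P$ or $\chi\widetilde G$ to a measure then requires only its polynomial moments on the resolved cubes. A piece meets boundedly many resolved cubes, and these are cheaply located in the tree. So an input with $n$ pieces costs $(n+t^{-p})m^{O(1)}$ operations, and the output has $O(t^{-p})$ pieces.

By (4.1), $m^2$ terms of (4.2) give working precision. Thus $\widetilde R'$ can also be applied in $(n+t^{-p})m^{O(1)}$ operations.

The same computation on piecewise polynomial functions gives the values of $v_j$ in Proposition 4.1, since $\widetilde G1=G1$. To decide whether $LQ$ meets a marked cube, label the ancestors of all marked cubes and look up the at most $L^d$ dyadic cubes that make up $LQ$. The tree is thus built in $t^{-p}m^{O(1)}$ operations.

To apply $(z-\widetilde R')^{-1}$, put $\phi(\zeta)=1-\frac18(z-\zeta)(\bar z-\zeta)$. On $\Sigma$ we have $\frac12\le\phi\le1-c$, so $|\phi|\le1-c/2$ on a fixed neighbourhood of $\Sigma$. Cauchy's formula and Lemma 5.1 give a fixed $n_2$ with $\|\phi(R)^{n_2}\|\le\frac14$. For small $t$ it follows that $\|\phi(\widetilde R')^{n_2}\|\le\frac12$. Hence
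$$(z-\widetilde R')^{-1}=\tfrac18(\bar z-\widetilde R')\sum_{n\ge0}\phi(\widetilde R')^n,$$
and $m$ terms give error at most $Ce^{-cm}$. Errors in applying $\widetilde R'$ are amplified by at most $e^{Cm}$, which working precision absorbs.

The choice of $\Gamma$ depends on boundedly many test results and can be stored in a finite table. The quadrature nodes and the matrix computations of Lemma 5.2, which have bounded size, are cheap to the required accuracy. This proves the deterministic assertion.

*Step 3 (The walks).* Replace $Y_x$ by $\sum_{n<\sigma}\widetilde D(X_n,\cdot)$, where $\sigma$ is the first $n$ such that $n=m^2$ or $\ell(X_n)<2^{-m^2}$. By (4.1) and Lemma 3.2, the bias is at most $2\,\mathbb Ew(X_\sigma)\le Ce^{-cm^2}$. The total variation is at most $2Z_0$, so (4.9) applies.

Locating the Whitney cube at each step is cheap. Draw each step by rejection sampling from the bounded polynomial approximation to the Poisson kernel, with at most $m^2$ attempts. The resulting walk can be coupled to the exact one except with probability $Ce^{-cm^2}$. Its output has total variation at most $Cm^2$ in every case, so this exceptional event affects the first two moments only at working precision.

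To form the average of $N$ outputs, first add the weighted pieces $P(X_n,\cdot)$ arising at pending points. Apply $\widetilde R'$ once to their sum, and then add the corresponding pieces $\widetilde G(X_n,\cdot)$. The cost is $(N+t^{-p})m^{O(1)}$.

*Step 4 (The starting points).* The measures $\mu_n$ are absolutely continuous. Adding their pieces down a dyadic tree expresses each of them by polynomial densities $g_Q$ on a partition into $(N+t^{-p})m^{O(1)}$ dyadic cubes.

Let $b_Q$ be $|Q|$ times the sum of the absolute real and imaginary parts of the Legendre coefficients of $g_Q$. Then
$$|Q|\sup_Q|g_Q|\le b_Q\le m^{O(1)}\int_Q|g_Q|.$$
Put $b=\sum_Qb_Q$. Choose $Q$ with probability $b_Q/b$, choose $x\in Q$ uniformly, and give $x$ the weight $b|Q|g_Q(x)/b_Q$. This weighted point mass has mean $\mu_n$ and total variation at most $m^{O(1)}\|\mu_n\|$. Each draw is cheap once the partial sums of $b_Q$ are stored.

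With these starting points, (4.10) holds with $m^{O(1)}$ in place of $C$, apart from a bias of working precision. Since $t\,m^{O(1)}\le1$ for small $t$, we still have $\mathbb E\|\mu_n\|^2\le C$. Multiplying $N$ by a fixed power of $m$ restores the variance bound of Section 5.2. The total cost is $t^{-p}m^{O(1)}$. ∎

*Proof of Corollary 2.7.* It suffices to check (H) and (T). For (T), let $Q$ pass if the estimated distance at its centre exceeds $4\kappa^{-1}\ell(Q)$.

For (H), first let $r<\kappa/4$. The complementary component containing $\xi$ reaches outside $B_{2r}(\xi)$. With probability at least $c$, planar Brownian motion from $\overline B_r(\xi)$ closes a loop around that disc before leaving $B_{2r}(\xi)$, and it then hits the component. For $\kappa/4\le r\le2$, the motion first reaches $B_{\kappa/8}(\xi)$ with probability at least $c$, and the previous case applies. For $r>2$ the claim is trivial. ∎

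## 6. Lower bounds

### 6.1. Families with hidden bits

We treat $k=1$ first.

**Lemma 6.1.** *Let $E_1,\dots,E_n$ be disjoint subsets of an open set $\mathcal O_0$, and suppose that the sets*
$$\mathcal O_a=\mathcal O_0\setminus\bigcup_{a_i=1}E_i,\qquad a\in\{0,1\}^n,$$
*belong to a class $\mathcal S$. Suppose also that changing any bit from $0$ to $1$ always raises $\lambda_1$ by at least $g>0$. Then, for $n$ above an absolute constant and some absolute $c_0>0$,*
$$\operatorname{cost}^{\rm det}(ng/5,\mathcal S)\ge n/2,\qquad\operatorname{cost}^{\rm ran}(c_0g\sqrt n,\mathcal S)\ge n/8.$$

*Proof.* A sample reads at most one bit. Suppose that a deterministic algorithm takes fewer than $n/2$ samples on $\mathcal O_0$. Changing all unread bits leaves its output unchanged and raises $\lambda_1$ by more than $ng/2$. This proves the first bound.

For the second, let $a$ be uniformly distributed, and suppose that the expected number of samples is at most $n/8$. With probability at least $3/4$, at least $n/2$ bits remain unread. Given the seed and the answers, the unread bits are independent and uniform.

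The completions for which the output is within $\epsilon$ of $\lambda_1$ contain no chain with more than $2\epsilon/g+1$ elements. They therefore form a union of at most that many antichains. By Sperner's theorem, as in Erdős's argument [Er], their conditional probability is at most $C(2\epsilon/g+1)/\sqrt n$. For $\epsilon=c_0g\sqrt n$ this is at most $1/4$. The probability of success is then at most $1/2$. ∎

**Lemma 6.2.** *Fix a connected open set $V\subset(0,1)^d$ with $\lambda_1(V)<\lambda_2((0,1)^d)$. Let $\mathcal O\in\mathcal S(\kappa)$ contain $V$, and let $u\ge0$ be its normalised first eigenfunction.*

(a) *On each compact subset of $V$, the function $u$ has a positive lower bound independent of $\mathcal O$.*

(b) *For every non-empty open $\mathcal O'\subset\mathcal O$,*
$$\lambda_1(\mathcal O')-\lambda_1(\mathcal O)\ge c_V\int_{\mathcal O\setminus\mathcal O'}u^2\delta^{-2}.$$

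*Proof.* Choose a normalised $\varphi\in C_c^\infty(V)$ with $\int|\nabla\varphi|^2<\lambda_2((0,1)^d)$. Since $\lambda_2(\mathcal O)\ge\lambda_2((0,1)^d)$, the spectral theorem gives $|\int u\varphi|\ge c_V$. Harnack's inequality gives (a).

For (b), write a normalised first eigenfunction of $\mathcal O'$ as $bu+v$, with $v\perp u$. Then
$$\lambda_1(\mathcal O')-\lambda_1(\mathcal O)=\int|\nabla v|^2-\lambda_1(\mathcal O)\int v^2\ge c_V\int|\nabla v|^2 .$$
If $b^2\ge1/2$, apply (3.1) to $v$, which equals $-bu$ almost everywhere outside $\mathcal O'$. Otherwise $\int|\nabla v|^2\ge\frac12\int|\nabla u|^2$, and we apply (3.1) to $u$. ∎

### 6.2. Lipschitz domains

Write $x=(x',x_d)$. Fix a smooth function $0\le\varphi\le1$, supported in the unit ball of $\mathbb R^{d-1}$ and equal to $1$ on $B_{1/2}$. For small $h$, choose $n\asymp h^{1-d}$ points $y_i\in[\frac14,\frac34]^{d-1}$ at mutual distances at least $4h$. Put
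$$\mathcal O_0=(0,1)^d,\qquad E_i=\{x\in\mathcal O_0:x_d\le h\varphi((x'-y_i)/h)\}.$$

The domains $\mathcal O_a$ are uniformly Lipschitz. Comparison with slabs gives $w\le\operatorname{dist}(\cdot,\partial\mathcal O_0)$. Near the bumps we therefore have $w\le Ch$, and the boundary there has exterior tangent balls of radius $ch$. The usual barrier gives $w\le C\delta$. Thus $\mathcal O_a\in\mathcal S(\kappa,1)$ for a fixed $\kappa$.

Lemma 6.2 applies with $V=(0,1)^{d-1}\times(\frac18,1)$. Let $u$ be the first eigenfunction of $\mathcal O_a$. It is superharmonic, so comparison in the box $(\frac18,\frac78)^{d-1}\times(h,\frac12)$ gives $u(y_i,2h)\ge ch$. If $a_i=0$, Harnack's inequality gives $u\ge ch$ on $B_{h/4}((y_i,h/2))\subset E_i$.

By Lemma 6.2(b), we may take $g=ch^d$ in Lemma 6.1. Hence $ch^{1-d}$ samples are needed for deterministic accuracy $ch$, and also for randomised accuracy $ch^{(d+1)/2}$. That is,
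$$\operatorname{cost}^{\rm det}\ge c\epsilon^{-(d-1)},\qquad\operatorname{cost}^{\rm ran}\ge c\epsilon^{-2(d-1)/(d+1)}.$$
For $k=1$, this proves the lower bounds in Theorem 2.3 and the case $\alpha=1$ of Theorem 2.4(ii).

### 6.3. Rough domains in higher dimensions

Let $d\ge3$ and $\alpha<\alpha'<1$, and put $\nu=d-2+\alpha'$. We iterate a spherical sieve of the kind familiar from homogenisation.

For small $h$, let $z_1,\dots,z_M$ be a maximal $h$-separated subset of the unit sphere, so that $M\asymp h^{1-d}$. Define $\rho$ and $b$ by
$$\rho^\nu=h^{d-1},\qquad b=\rho^{\alpha'}=h^{d-1}\rho^{2-d}.$$
Since $\alpha'<1$, we have $\rho=o(h)$ and $h\log(1/h)=o(b)$ as $h\to0$. In this subsection, constants are independent of $h$ unless they carry a subscript $h$.

For a closed set $E$, let $e_E(x)$ be the probability that Brownian motion from $x$ reaches $\partial B_2(0)$ before $E$.

**Lemma 6.3.** *The following hold for small $h$.*

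(a) *If $E\supset\bigcup_j\overline B_{\rho/2}(z_j)$, then $e_E\le Cb$ on each $\overline B_{2\rho}(z_j)$.*

(b) *If $E\subset\overline B_{1/2}(0)\cup\bigcup_j\overline B_{3\rho/2}(z_j)$, then $e_E\ge cb$ on each $\partial B_{2\rho}(z_j)$.*

*Proof.* Let $\omega_j\asymp h^{d-1}$ be the normalised area of the Voronoi cell of $z_j$ on the sphere. Put $W(x)=\sum_j\omega_j|x-z_j|^{2-d}$. If $z_j$ is nearest to $x$, then
$$W(x)=\min(1,|x|^{2-d})+\omega_j|x-z_j|^{2-d}+o(b),\tag{6.1}$$
uniformly in $x$. To see this, compare $W$ cell by cell with the potential of the uniform measure on the sphere. Apart from the displayed singular term, the cells within distance $Ch$ of $x$ contribute $O(h)$. Each other cell contributes an error of at most $Ch^d|x-z_i|^{1-d}$, and these errors sum to $O(h\log(1/h))$.

For (a), let $\Psi=1+C_1b-W$, with $C_1$ large. By (6.1), $\Psi\ge0$ on each $\partial B_{\rho/2}(z_j)$, and $\Psi\ge\frac14$ on $\partial B_2(0)$. The maximum principle gives $e_E\le4\Psi$ outside the small balls. Finally, $\Psi\le Cb$ within distance $2\rho$ of $z_j$.

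For (b), take instead
$$\Psi=1+c_1b-(1-2c_1b)W-2c_1b|x|^{2-d},$$
with $c_1$ small. On $\partial B_{1/2}(0)$ we have $\Psi=(3-2^{d-1})c_1b+o(b)<0$, and on $\partial B_2(0)$ we have $\Psi\le2$. At distances comparable to $\rho$ from $z_j$,
$$\Psi=c_1b-\omega_j|x-z_j|^{2-d}+o(b).$$
This is negative on $\partial B_{3\rho/2}(z_j)$, and at least $c_1b/2$ on $\partial B_{C_2\rho}(z_j)$ for a large fixed $C_2$. The maximum principle gives $e_E\ge\Psi/2$, and Harnack's inequality transfers the lower bound to $\partial B_{2\rho}(z_j)$. ∎

*Proof of Theorem 2.4(ii) for $\alpha<1$ and $k=1$.*

*Step 1 (Construction).* Let $\phi_j(x)=z_j+\rho x$, and let $\phi_I$ be the composition along a word $I$. Fix a similarity $\Phi$ which maps $\overline B_3(0)$ into $(0,1)^d$, with ratio so small that $V=(0,1)^d\setminus\Phi(\overline B_{3/2}(0))$ satisfies the hypothesis of Lemma 6.2. Put
$$B_I=\Phi\phi_I(B_2(0)),\qquad E_I=\Phi\phi_I(\overline B_{1/2}(0)).$$
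Fix $l\ge2$, and let $\mathcal O_0=(0,1)^d\setminus\bigcup_{|I|<l}E_I$. The optional obstacles of Lemma 6.1 are the $M^l$ balls $E_I$ with $|I|=l$.

*Step 2 (Membership of the class).* The corkscrew condition holds with a constant depending only on $h$. Indeed, near a point of a removed ball $E_I$, one uses $E_I$ itself at small scales, an ancestor of suitable size at intermediate scales, and the exterior of the cube at large scales.

Let $w_i$ be the supremum of the torsion function of $\mathcal O_a$ over the balls $B_I$ with $|I|=i$. For $i\le l-2$, Lemma 6.3(a) gives
$$w_{i+1}\le Cbw_i+C\rho^{2i}.$$
Take $h$ so small that $Cb\le\rho^\alpha/2$. Since also $w_l\le w_{l-1}$, we obtain $w_i\le C_h\rho^{\alpha i}$ for all $i\le l$.

Let $x\in\mathcal O_a\cap B_\emptyset$, and let $I$ be the longest word of length at most $l$ with $x\in B_I$. Every removed ball other than $E_I$ is at distance at least $c_h\rho^{|I|}$ from $x$. If $\delta(x)\ge c_h\rho^{|I|}$, then $w(x)\le C_h\delta(x)^\alpha$ at once. Otherwise $x$ is close to the removed ball $E_I$, and the exterior ball barrier gives
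$$w(x)\le C_h\rho^{(\alpha-1)|I|}\delta(x)\le C_h\delta(x)^\alpha .$$
Outside $B_\emptyset$ we have $w\le C\delta$. So all the domains lie in one class $\mathcal S(\kappa,\alpha)$, with $\kappa$ independent of $l$ and $a$.

*Step 3 (The increments).* The first eigenfunction $u$ of $\mathcal O_a$ is superharmonic. Lemma 6.3(b) gives
$$\inf_{\partial B_{Ij}}u\ge cb\inf_{\partial B_I}u\qquad(|I|<l).$$
If $|I|=l$ and $a_I=0$, Lemma 6.2(a) and the minimum principle yield $u\ge c(cb)^l$ on $E_I$. Also $\delta\le C_h\rho^l$ there, because the parent ball has been removed. By Lemma 6.2(b), we may take
$$g=c_h(cb)^{2l}\rho^{l(d-2)}.$$

Let $\eta'>0$ and $r=\rho^l$. If $h$ is small enough, then $M^l\ge r^{-\nu+\eta'}$ and $g\ge c_hr^{\nu+\alpha'+2\eta'}$. By Lemma 6.1, at least $r^{-\nu+\eta'}/8$ samples are needed for deterministic accuracy $c_hr^{\alpha'+3\eta'}$, and also for randomised accuracy $c_hr^{\alpha'+\nu/2+3\eta'}$.

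The values of $r$ form a geometric sequence, so we obtain lower bounds for all small $\epsilon$, with exponents
$$\frac{\nu-\eta'}{\alpha'+3\eta'}\qquad\text{and}\qquad\frac{\nu-\eta'}{\alpha'+\nu/2+3\eta'}.$$
As $\alpha'\to\alpha$ and $\eta'\to0$, these tend to $p$ and $2p/(p+2)$. ∎

### 6.4. Higher eigenvalues

Every domain constructed above satisfies
$$\lambda_1((0,1)^d)\le\lambda_1(\mathcal O_a)<\lambda_2((0,1)^d).$$
Take its union with $k-1$ unit cubes, placed at unit distance from it and from each other. The $k$-th eigenvalue of this union is $\lambda_1(\mathcal O_a)$. After rescaling into $(0,1)^d$, the union lies in a class of the same kind, with $\kappa$ now depending on $k$. Hence all the lower bounds hold for every $k$. This completes the proofs of Theorems 2.3 and 2.4. ∎
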